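\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}[1]{\lVert #1\rVert}
\DeclareMathOperator{\cl}{clr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A Simple Approximation Scheme for\\ High-Quality Paths amid Polygonal Obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider polygonal obstacles in the plane with $n$ vertices, and charge a path, per unit of
length, the reciprocal of its distance to the obstacles. Agarwal, Fox, and Salzman showed that a
path between two given points whose cost is within a factor $1+\eps$ of the minimum can be found
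in $O(\frac{n^2}{\eps^2}\log\frac n\eps)$ time. We give a short, self-contained proof of their
theorem, which also yields the slightly better bound
$O(\frac{n^2}{\eps^2}+\frac{n^2}{\eps}\log\frac n\eps)$. One straight segment in each cell of a
refined Voronoi diagram replaces their anchor points, one convexity argument replaces their
analysis of local reachability, and one sampling rule serves all edges of the diagram.
\end{abstract}

\section{Introduction}

\paragraph{Motivation.}
A shortest collision-free path grazes the obstacles, and a path that keeps as far from them as
possible can be very long. A robot usually needs a compromise. A natural way to obtain one is to
make motion more expensive the closer it comes to an obstacle.

\paragraph{Problem statement.}
The input consists of a set $\calO$ of polygonal obstacles in $\R^2$ with $n$ vertices, two points
$s,t$ outside the obstacles, and a number $\eps\in(0,1]$. Write $\dist{pq}$ for Euclidean distance,
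and $\cl(p)$ for the \emph{clearance} of $p$, its distance to the obstacles. The \emph{cost} of a
rectifiable path $\gamma$ is
\[
  \mu(\gamma)=\int_\gamma\frac{|dz|}{\cl(z)},
\]
and $\pi(p,q)$ is the least cost of a path from $p$ to $q$. The task is to find a path from $s$ to
$t$ of cost at most $(1+\eps)\pi(s,t)$.

\paragraph{Related work.}
In geometric function theory $\pi$ is known as the quasihyperbolic metric~\cite{GP76,GO79}. Martin
and Osgood~\cite{MO86} determined its geodesics in the punctured plane using logarithmic
coordinates, and Gao et al.~\cite{GHRV25} recently studied grid approximations experimentally.
Wein, van den Berg, and Halperin~\cite{WBH08} proposed this cost for motion planning. They
described optimal paths in terms of the Voronoi diagram of the obstacles, and sampled the diagram
to obtain an additive approximation, in time that depends on the geometry of the input. Agarwal,
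Fox, and Salzman~\cite{AFS18} gave the first polynomial-time approximation scheme, with running
time $O(\frac{n^2}{\eps^2}\log\frac n\eps)$. We know of no other proof of their theorem.

Their algorithm builds three different graphs. All three rely on \emph{anchor points}, which are
located by solving an optimization problem in six geometric cases. The second graph is searched
with a linear-time shortest-path algorithm for planar graphs. The third needs special rules for
which parts of a Voronoi edge to sample and which samples to join, as well as a reachability lemma
with separate proofs for obstacle vertices and obstacle edges. The analysis also invokes the
optimality of Voronoi edges from~\cite{WBH08}.

\paragraph{Our contribution.}
We prove the theorem without these ingredients. From~\cite{AFS18} we keep the refined Voronoi
diagram, the spacing of samples by cost, and the plan of starting from an $O(n)$-approximation,
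but we assume none of the lemmas of~\cite{AFS18} or~\cite{WBH08}. The savings come from three
changes.
\begin{enumerate}[label=(\roman*)]
\item Nothing is optimized inside a cell. A straight segment drawn at $45^\circ$ crosses the cell
  within a constant factor of the cheapest crossing (Lemma~\ref{lem:ramp}). These segments give
  the first estimate, and they also tell us where to sample.
\item Every cell can be drawn so that its geodesics are straight and it lies under a convex graph.
  The ends of a geodesic can then be moved to samples in directions known in advance
  (Lemma~\ref{lem:slide}). For the cell of a vertex this drawing appears in~\cite{AFS18}. For the
  cell of an edge we use the standard lifting map that turns circles into lines.
\item Samples are joined by a single rule, applied at each dyadic scale, in the manner of the
  hierarchical spanner of Gao, Guibas, and Nguyen~\cite{GGN06}. The same graph also improves the
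  first estimate, through the adaptive search that Ergun, Sinha, and Zhang~\cite{ESZ02} devised
  for restricted shortest paths.
\end{enumerate}

\section{Preliminaries}
\label{sec:prelim}

The \emph{free space} $\calF$ is the set of points of positive clearance. As in~\cite{AFS18}, we
take it to be bounded.\footnote{This loses nothing. Put the origin at an obstacle vertex, and let
$\calO,s,t$ lie within distance $\rho$ of it, so that $|z|-\rho\le\cl(z)\le|z|$. Radial projection
onto the disk of radius $\rho'=(1+1/\eps)\rho$ multiplies costs by at most
$\rho'/(\rho'-\rho)=1+\eps$. A box enclosing the disk of radius $2\rho'$ changes no clearance in
the smaller disk and lowers no cost.}
Any two points in one component of $\calF$ are joined by a path of minimum
cost~\cite[Lemma~1]{GO79}. We assume that $s$ and $t$ are distinct and lie in one component, and we
put $d=\pi(s,t)$. The \emph{level} of a point is $\ell(p)=\ln\cl(p)$. The part of a curve $\gamma$
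between $p$ and $q$ is denoted by $\gamma[p,q]$.

\paragraph{Voronoi diagram and its refinement.}
The Voronoi diagram of the vertices and open edges of $\calO$ consists of $O(n)$ segments and
parabolic arcs, and it can be computed in $O(n\log n)$ time~\cite{Yap87}. A \emph{fiber} is a
maximal segment in $\calF$ that issues from an obstacle point $o$ and all of whose points have $o$
as a nearest obstacle point. We call its far end its \emph{top}, and \emph{down} means toward $o$.
Distinct fibers can meet only at a common top. The tops make up the Voronoi edges, apart from those
edges that separate an obstacle edge from its own endpoint, which are themselves fibers.

Cut the curves formed by the tops at the Voronoi vertices and at the point of least clearance of
each Voronoi edge. Cut them also at the tops of the fibers through $s$ and $t$, and at the tops of
the fibers that leave an obstacle vertex in a direction that is a multiple of $30^\circ$. We call
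the resulting arcs \emph{roofs}, and the fibers that end at cut points \emph{spokes}. Roofs and
spokes are \emph{sides}, and their union is the \emph{skeleton}. There are $O(n)$ sides, and they
divide $\calF$ into $O(n)$ \emph{cells}. A cell is the union of the fibers that run from one
obstacle vertex or edge to one roof. The whole structure takes $O(n\log n)$ time to build.

We give a point of a cell $T$ coordinates $(x,r)$, where $r$ is its clearance and $x$ names its
fiber: by polar angle in the cell of a vertex, and by position along the edge in the cell of an
edge. Clearance is monotone along a roof, so with a suitable orientation
\[
  T=\{(x,r): x_0\le x\le x_1,\ 0<r\le h(x)\},\qquad h\text{ nondecreasing}.
\]
The sides of $T$ are its roof $\kappa_T$ and its spokes $\alpha_T$ at $x_0$ and $\beta_T$ at $x_1$;
the spoke $\alpha_T$ is empty if $h(x_0)=0$. See Figure~\ref{fig:cell}. A roof is equidistant from
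two objects, each a point or a line. Hence, after shifting $x$, there are constants $A,B$ such that
\begin{equation}\label{eq:roofs}
  h(x)=\frac{A}{\cos x}\ \text{ or }\ \frac{A}{\cos^2(x/2)}\quad\text{(vertex)},\qquad
  h(x)=Ax+B\ \text{ or }\ A+\frac{x^2}{4A}\quad\text{(edge)}.
\end{equation}

\paragraph{Properties of optimal paths.}
We need three elementary facts.
\begin{enumerate}[label=(P\arabic*)]
\item After traveling a length $z$ from $p$, the clearance is at most $\cl(p)+z$. Integration gives
  the classical bounds~\cite{GP76}
  \[
    \pi(p,q)\ge\ln\Bigl(1+\frac{\dist{pq}}{\cl(p)}\Bigr)
    \qquad\text{and}\qquad \pi(p,q)\ge|\ell(p)-\ell(q)|.
  \]
  A piece of a fiber attains the second bound, so it is an optimal path.

\item The cost element is $\sqrt{dx^2+dr^2/r^2}$ in the cell $T$ of a vertex, and
  $\sqrt{dx^2+dr^2}/r$ in the cell $T$ of an edge. Extend it by the same formula to all $x\in\R$
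  and $r>0$. The first metric is the Euclidean plane with coordinates $(x,\ln r)$. The second is
  the hyperbolic half-plane, whose geodesics are the vertical lines and the semicircles
  $x^2+r^2=ux+v$. In either case two points $p,q$ are joined by a unique shortest path, the
  \emph{geodesic} $g_T(p,q)$, which may leave $T$. It is a straight segment in the \emph{chart}
  \[
    (x,\ \ln r)\quad\text{(vertex)},\qquad (x,\ x^2+r^2)\quad\text{(edge)}.
  \]

\item In its chart, a cell lies below its roof, and the roof is the graph of a convex function.
  For a vertex, this follows from~\eqref{eq:roofs} because $-\ln\cos$ is convex. For an edge, $h$
  is nonnegative and convex, and hence $x^2+h(x)^2$ is convex.
\end{enumerate}

\paragraph{Model of computation.}
Following~\cite{AFS18}, we charge unit time for evaluating an elementary function or solving a
polynomial equation of bounded degree. Along the four roofs in~\eqref{eq:roofs}, the cost per unit
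of $x$ is $\sec x$, $\sec(x/2)$, $\sqrt{1+A^2}/(Ax+B)$, and $2/\sqrt{x^2+4A^2}$. Their integrals
are elementary and have elementary inverses. So in $O(1)$ time we can find the cost of a piece of
a side, or advance along a side by a given cost. In $O(1)$ time we can also find the length of
$g_T(p,q)$ and test whether it lies in $T$. The test minimizes the height of the roof over a
segment in the chart, and the derivative of this height is linear in $\tan x$ or $\tan(x/2)$, or is
a polynomial of degree at most three. Finally, a shortest path in a graph $(V,E)$ with nonnegative
weights can be found in $O(|E|+|V|\log|V|)$ time~\cite{FT87}.

\section{Chords and Ramps}
\label{sec:chords}

A \emph{chord} of a path from $s$ to $t$ is the closure of a maximal subpath that avoids the
skeleton. We show that some optimal path has few chords, that the ends of a chord can be moved,
and that each chord can be bypassed at bounded cost. Let $K=O(n)$ be twice the number of spokes.

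\begin{lemma}\label{lem:chords}
Some optimal path $\Pi^*$ from $s$ to $t$ has at most $K$ chords. Each chord is a geodesic
$g_T(p,q)\subseteq T$ of a cell $T$, and no side of $T$ contains both $p$ and $q$. In particular,
at least one of $p,q$ lies on a spoke of $T$.
\end{lemma}
\begin{proof}
Take an optimal path and treat the spokes one at a time. If the path meets the current spoke,
replace its part between the first and last visits by the piece of the spoke between them. By
(P1), the path stays optimal. Another spoke can meet the new piece in at most one point, which is
an end of that piece. So each spoke treated earlier still meets the path in a single subpath, or
not at all. Let $\Pi^*$ be the final path.

A chord of $\Pi^*$ runs through the interior of one cell and is locally shortest there, so it is a
straight segment in the chart. If both its ends were on one spoke, it would run along that spoke.
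If both were on the roof, it would lie on or above the roof, by (P3). Hence every chord has an end
on a spoke. Each spoke receives at most one chord and emits at most one, so there are at most $K$
chords.
\end{proof}

We fix $\Pi^*$ for the rest of the paper.

\begin{lemma}\label{lem:slide}
Let $g_T(p,q)$ be a chord of $\Pi^*$ with $q$ on a spoke $\sigma$ of $T$. Move $q$ down $\sigma$ to
any point $q'$. If $p$ is on the other spoke, move it down that spoke, and otherwise move it along
the roof toward $\sigma$, to any point $p'$. Then $g_T(p',q')\subseteq T$.
\end{lemma}
\begin{proof}
We work in the chart. Lowering an end of a segment keeps the segment under the roof, so it is
enough to treat the case in which $p$ moves along the roof and $q$ stays put. Let $f(x)$ be the
height of the roof over the segment $pq$. The function $f$ is convex and nonnegative and vanishes
at $x_p$, so it does not decrease as $x$ goes from $x_p$ to $x_q$. Between $x_{p'}$ and $x_q$, the
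roof is therefore at least $f(x_{p'})$ above $pq$, whereas the segment $p'q$ is at most $f(x_{p'})$
above $pq$.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.15]
  \fill[gray!35] (-0.4,0) rectangle (3.4,-0.18);
  \draw (3,0)--(3,3.25);
  \draw[very thick] (0,0)--(0,1) parabola (3,3.25);
  \draw[thick,red] (3,1.2)--(2.099,2.101);
  \draw[thick,dashed,blue] (3,0.25) arc (9.94:100.9:1.4485);
  \fill (3,1.2) circle (1.4pt) node[right] {$a_T$};
  \fill (2.099,2.101) circle (1.4pt) node[above left] {$b_T$};
  \fill (3,0.25) circle (1.4pt) node[right] {$p$};
  \fill (1.3,1.4225) circle (1.4pt) node[above left] {$q$};
  \node[left] at (0,0.5) {$\alpha_T$};
  \node[right] at (3,2.3) {$\beta_T$};
  \node[above left] at (2.7,2.8) {$\kappa_T$};
\end{tikzpicture}
\caption{The cell of an obstacle edge, with its wall (bold), its ramp $a_Tb_T$, and a chord
(dashed). The detour of Lemma~\ref{lem:detour} visits $p,a_T,b_T,q$.}
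\label{fig:cell}
\end{figure}

The \emph{wall} of a cell $T$ is the curve $W_T=\alpha_T\cup\kappa_T$. Both $x$ and $r$ are
nondecreasing along it. As in the first stage of~\cite{AFS18}, let $a_T$ be the point of $\beta_T$
whose clearance is closest to $\cl(s)$. From $a_T$, shoot an ordinary Euclidean ray into $T$, at
$45^\circ$ to the upward direction of $\beta_T$. Let $b_T$ be its first point on the wall; if $a_T$
is the top of $\beta_T$, then $b_T=a_T$. The segment $a_Tb_T$ is the \emph{ramp} of $T$.

\begin{lemma}\label{lem:ramp}
Let $T$ be a cell and let $p,q\in W_T$.
\begin{enumerate}[label={\normalfont(\roman*)}]
\item $\mu(W_T[p,q])\le2\mu(\gamma)$ for every path $\gamma\subseteq T$ from $p$ to $q$.
\item $\mu(a_Tb_T)\le4\pi(a_T,q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The cost element has a vertical part $|dr|/r$ and a horizontal part $|dx|$ or $|dx|/r$. It is
at least each part and at most their sum. The vertical part of $W_T[p,q]$ is
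$|\ell(p)-\ell(q)|\le\mu(\gamma)$, since $r$ is monotone. The horizontal part is also at most
$\mu(\gamma)$, since $\gamma$ crosses every fiber between $p$ and $q$, and does so no higher than
the roof.

(ii) Write $a=a_T$ and $b=b_T$. The directions of the fibers of $T$ differ by at most $30^\circ$,
so the ramp meets fibers at angles between $15^\circ$ and $45^\circ$. The sine and cosine of such
an angle both exceed $1/4$. In particular, clearance grows along the ramp at rate at least $1/4$.

We claim that $\dist{aq}\ge\dist{ab}/4$. If $q$ comes after $b$ on the wall, then
$\dist{aq}\ge\cl(q)-\cl(a)\ge\cl(b)-\cl(a)\ge\dist{ab}/4$. Otherwise the line supporting the fiber
of $T$ through $b$ separates $a$ from $q$ or contains $q$, and this line is at distance at least
$\dist{ab}/4$ from $a$. The claim and (P1) give
\[
  \mu(ab)\le\int_0^{\dist{ab}}\frac{dz}{\cl(a)+z/4}
  =4\ln\Bigl(1+\frac{\dist{ab}}{4\cl(a)}\Bigr)\le4\pi(a,q).\qedhere
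\]
\end{proof}

\begin{lemma}\label{lem:detour}
The ends of each chord of $\Pi^*$ are joined by a path of cost at most $29d$ that uses only the
skeleton and the ramps.
\end{lemma}
\begin{proof}
Let the chord be $g_T(p,q)$; it costs at most $d$. If both ends are on the wall, use
Lemma~\ref{lem:ramp}(i). Otherwise we may assume that $p\in\beta_T$ and $q\in W_T$. Follow
$\beta_T$ from $p$ to $a_T$, the ramp to $b_T$, and the wall to $q$. By the choice of $a_T$ and
(P1), the first piece costs at most $|\ell(p)-\ell(s)|\le\pi(s,p)\le d$. Thus $\pi(a_T,q)\le2d$,
and the ramp costs at most $8d$ by Lemma~\ref{lem:ramp}(ii). These two pieces and the chord form a
path in $T$ from $b_T$ to $q$ of cost at most $10d$. So the third piece costs at most $20d$ by
Lemma~\ref{lem:ramp}(i).
\end{proof}

A \emph{landmark} is one of $s$ and $t$, an end of a ramp, or an end of a side that lies in
$\calF$. A side borders two cells, so it carries $O(1)$ landmarks.

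\begin{corollary}\label{cor:landmark}
If an end $p$ of a chord of $\Pi^*$ lies on a side $e$, then $\mu(e[p,z])\le29d$ for some landmark
$z\in e$.
\end{corollary}
\begin{proof}
Suppose that $p$ is not itself a landmark. Then $e$ is a side of the cell of the chord, and the
other end of the chord is not on $e$. So the path of Lemma~\ref{lem:detour} must leave $e$, which
it can do only at a landmark.
\end{proof}

\section{Approximation Algorithms}
\label{sec:alg}

\paragraph{High-level description.}
The skeleton and the ramps determine $d$ to within a factor $O(n)$. Given any upper bound on $d$,
we sample the sides near the landmarks and round each chord of $\Pi^*$ to a geodesic between two
samples. We run this procedure first with few samples, to find $d$ to within a constant factor,
and then once at full accuracy. Every edge of our graphs is a path in $\calF$ weighted by its cost,
so the graph distance from $s$ to $t$ is never less than $d$.

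\subsection{Computing an $O(n)$-approximation}

\begin{theorem}\label{thm:rough}
A path from $s$ to $t$ of cost at most $30Kd$ can be computed in $O(n\log n)$ time.
\end{theorem}
\begin{proof}
The ramps and the pieces of sides between consecutive landmarks form a graph of size $O(n)$, and we
return a shortest path in it. Replacing each chord of $\Pi^*$ as in Lemma~\ref{lem:detour} shows
that this path costs at most $d+29Kd$.
\end{proof}

\subsection{Computing an approximation from an upper bound}

We define a graph $G(D,m,\eps)$, where $D>0$ is a guessed upper bound on $d$, the integer $m\ge1$
is a power of two, and $\eps\in(0,1]$. The \emph{scales} are the numbers $D,D/2,D/4,\dots,D/m$.

\paragraph{Vertices.}
For a scale $\lambda$, the \emph{$\lambda$-samples} of a side $e$ are the points of $e$ whose cost
along $e$ from some landmark on $e$ is one of $0,\lambda,2\lambda,\dots,29D$. The vertices are the
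samples of all sides at all scales. They include the landmarks.

\paragraph{Edges.}
Consecutive vertices on a side are joined along that side. In addition, for each cell $T$ and each
scale $\lambda$, we take as an edge every geodesic $g_T(p,q)\subseteq T$ such that $p$ is a
$\lambda$-sample of a side of $T$, $q$ is a $\lambda$-sample of a spoke of $T$, and
\begin{equation}\label{eq:rule}
  |\ell(p)-\ell(q)|\le3\lambda/\eps .
\end{equation}

\begin{lemma}\label{lem:graph}
A shortest path from $s$ to $t$ in $G(D,m,\eps)$, if there is one, can be computed in
$O(nm/\eps+nm\log(nm))$ time. If $D\ge d$, then such a path exists and costs at most
$(1+8\eps)d+4KD/m$.
\end{lemma}
\begin{proof}
A side has $O(D/\lambda)$ samples at scale $\lambda$, so there are $O(nm)$ samples over all sides
and scales. The levels of the $\lambda$-samples of a spoke form $O(1)$ arithmetic progressions with
difference $\lambda$. Hence each $\lambda$-sample $p$ has $O(1/\eps)$ partners $q$
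satisfying~\eqref{eq:rule} on a given spoke. We find them by binary search and test each geodesic
in $O(1)$ time. The graph thus has $O(nm)$ vertices and $O(nm/\eps)$ edges, and the time bound
follows.

Now let $D\ge d$. Consider a chord $g_T(p,q)$ of $\Pi^*$, with $q$ on a spoke of $T$, and let $c$
be its cost. Let $\lambda$ be the smallest scale that is at least $\eps c$. It exists because
$c\le D$, and it satisfies $\lambda\le2\eps c+D/m$.

Move $p$ and $q$ in the directions of Lemma~\ref{lem:slide} until they first reach
$\lambda$-samples $p'$ and $q'$ of their sides. Each move costs at most $\lambda$. Indeed, by
Corollary~\ref{cor:landmark} it starts within cost $29D$ of a landmark, where samples are at most
$\lambda$ apart, and an end of a side that can be reached at finite cost is itself a sample.

By Lemma~\ref{lem:slide}, $g_T(p',q')$ lies in $T$. By the triangle inequality for the metric of
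(P2), it costs at most $c+2\lambda\le3\lambda/\eps$. By (P1), the points $p',q'$ then
satisfy~\eqref{eq:rule}, so $g_T(p',q')$ is an edge. Replace the chord by the path that goes along
a side from $p$ to $p'$, along this edge, and along a side from $q'$ to $q$. This adds at most
$4\lambda\le8\eps c+4D/m$ to the cost.

Doing so for all of the at most $K$ chords adds at most $8\eps d+4KD/m$. The resulting path
consists of edges of the graph and of paths in the skeleton between vertices. After any
backtracking is removed, it is a path in the graph.
\end{proof}

\subsection{Computing the final approximation}

It remains to choose $D$. We use the search of~\cite{ESZ02}, in which a test is coarse, and
therefore cheap, as long as the range of possible values of $d$ is wide.

\begin{lemma}\label{lem:search}
A number $D$ with $d\le D\le18^3d$ can be computed in $O(n^2\log n)$ time.
\end{lemma}
\begin{proof}
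We maintain numbers $L,R$ with $L\le d\le R^3L$. Theorem~\ref{thm:rough} provides such a pair with
$R^3=30K$. While $R\ge18$, let $m$ be the least power of two that is at least $8K/R$, and compute
the distance $\Delta$ from $s$ to $t$ in $G(RL,m,1)$. If $\Delta\le R^2L$, then $d\le R^2L$, and we
keep $L$. Otherwise $d>RL$, because for $d\le RL$ Lemma~\ref{lem:graph} gives
$\Delta\le9RL+R^2L/2\le R^2L$; in this case we replace $L$ by $RL$. Either way the ratio of the two
bounds is now $R^2$, so we replace $R$ by $R^{2/3}$. Once $R<18$, we return $D=R^3L$.

Since $R\le8K$ throughout, we have $m\le16K/R$, and a round takes $O((n^2/R)\log n)$ time. Each
round at least halves $R$, so these bounds sum to $O(n^2\log n)$.
\end{proof}

\begin{theorem}\label{thm:main}
Given polygonal obstacles in the plane with $n$ vertices, points $s,t$ outside them, and
$\eps\in(0,1]$, a path from $s$ to $t$ of cost at most $(1+\eps)\pi(s,t)$ can be computed in time
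\[
  O\Bigl(\frac{n^2}{\eps^2}+\frac{n^2}{\eps}\log\frac n\eps\Bigr),
\]
and in particular in time $O(\frac{n^2}{\eps^2}\log\frac n\eps)$.
\end{theorem}
\begin{proof}
Take $D$ from Lemma~\ref{lem:search}, let $m$ be the least power of two that is at least $K/\eps$,
and return a shortest path in $G(D,m,\eps)$. By Lemma~\ref{lem:graph}, this takes the stated time,
and the path costs at most $(1+8\eps)d+4\eps D=(1+O(\eps))d$. Dividing $\eps$ by an absolute
constant at the outset completes the proof.
\end{proof}

\section{Discussion}

The obstacle vertices and edges are treated separately only in Section~\ref{sec:prelim}. From then
on the proof relies on what their cells have in common: nearly parallel fibers, a monotone wall,
and a roof that is convex in a chart with straight geodesics. Fibonacci heaps are needed only for
the sharper running time, since Dijkstra's algorithm with a binary heap already gives the bound
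of~\cite{AFS18}. We have not tried to optimize the constants.

The running time is quadratic in $n$ because an error of $\eps d$ is shared among $O(n)$ chords,
which calls for $O(n/\eps)$ samples on every side. The questions of Agarwal, Fox, and Salzman on
near-linear running time, on the complexity of the exact problem, and on obstacles in $\R^3$ are not
settled here.

\end{document}
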